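\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\II}{\mathbf{1}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}{Remark}

\title{A weighted Efron--Stein inequality and sublinear variance\\
in First Passage Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bena\"im and Rossignol proved that in First Passage Percolation with nearly
gamma edge times, the passage time from $0$ to $v$ has variance
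$O(|v|/\log|v|)$. We give a short, self-contained proof, valid for every
distribution with no atom at zero and a finite moment of some order greater
than two. It rests on a weighted Efron--Stein inequality for monotone
functions, which comes from Parseval's identity, a fourth moment computation
and a telescoping integral.

\medskip\noindent\textbf{R\'esum\'e.}
Bena\"im et Rossignol ont montr\'e qu'en percolation de premier passage, pour
des temps d'ar\^etes de loi presque gamma, le temps de passage de $0$ \`a $v$ a
une variance en $O(|v|/\log|v|)$. Nous en donnons une preuve courte et
autonome, valable pour toute loi sans atome en z\'ero ayant un moment fini
d'ordre strictement sup\'erieur \`a deux. Elle repose sur une in\'egalit\'e
d'Efron--Stein \`a poids pour les fonctions monotones.

\medskip\noindent\textbf{AMS subject classifications:} Primary 60E15; secondary 60K35.

\noindent\textbf{Keywords:} Efron--Stein inequality, Walsh expansion, First
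Passage Percolation.
\end{abstract}

\section{Introduction}

First Passage Percolation, which goes back to Hammersley and Welsh \cite{HW},
is the random metric obtained by giving independent lengths to the edges of a
lattice. Fix $d\geq2$ and a probability measure $\nu$ on $\RR_+$. Write $E$ for
the edge set of $\ZZ^d$, and let the edge times $x=(x_e)_{e\in E}$ have law
$\mu=\nu^{\otimes E}$. A path $\alpha$ takes time
$x(\alpha)=\sum_{e\in\alpha}x_e$, and $d_x(y,z)$ is the infimum of $x(\alpha)$
over the paths from $y$ to $z$. Our subject is the variance of
$$f_v(x)=d_x(0,v)$$
when the $L^1$-norm $|v|$ of the vertex $v$ is large. For $d=2$, its
conjectured order is $|v|^{2/3}$. Kesten \cite{Kesten93} proved the bound
$O(|v|)$. Benjamini, Kalai and Schramm \cite{BKS} used an inequality of
Talagrand \cite{Tal} to improve this to $O(|v|/\log|v|)$ when $\nu$ is uniform
on two positive values.

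Bena\"im and Rossignol \cite{BR06} obtained the same bound for the continuous
distributions which they call nearly gamma. Their proof goes through the
hypercontractivity of the Ornstein--Uhlenbeck semi-group, a Sobolev space in
infinitely many variables and the weak derivatives of $f_v$; a short account of
the Gaussian method is given by Chatterjee \cite[Chapter~5]{Cha}. Their second
proof \cite{BR08} combines the Gaussian logarithmic Sobolev inequality with the
martingale argument of Falik and Samorodnitsky \cite{FS}. Damron, Hanson and
Sosoe \cite{DHS} carried this entropy method over to every $\nu$ such that
$\int t^2(\log t)_+\,d\nu(t)<\infty$ and $\nu(\{0\})<p_c(d)$, the threshold of
bond percolation (see also \cite{ADH,Sosoe}). They encode the edge times by
binary digits, and most of their work goes into bounding the effect of these
digits on $f_v$, with the help of greedy lattice animals. The order
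$|v|/\log|v|$ has recently been improved for rotationally invariant models
\cite{BSS}, but not, as far as we know, on the lattice.

Our main result, Theorem \ref{theo:main}, contains the theorem of \cite{BR06},
and its point is the proof. We show that a \emph{monotone} function of
independent variables satisfies the Efron--Stein inequality with an arbitrarily
small constant, up to an explicit weight and an $L^{4/3}$ error term. The step
which replaces the analysis of the digits in \cite{DHS} is Lemma
\ref{lem:telescope}, a telescoping integral in which neither $\nu$ nor the
lattice appears. After that, the only property of $f_v$ as a function of one
edge time that we need, besides monotonicity, is that an old geodesic remains
an available path. A single exponential sum over paths gives the existence of
geodesics, bounds their length and absorbs the weight. The proof thus involves
no semi-group, entropy, martingale, derivative of $f_v$ or lattice animal, and
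it quotes no functional inequality and no percolation estimate.

Several ingredients are borrowed. Cutting a Walsh expansion into low and high
degrees is the method of Kahn, Kalai and Linial \cite{KKL}. Lemma
\ref{lem:bonami} is due to Bonami \cite{Bon}, and we reproduce its usual proof
\cite[Chapter~9]{OD}. Binary expansions were applied to monotone Boolean
functions by Bourgain, Kahn, Kalai, Katznelson and Linial \cite{BKKKL}, and
Lemma \ref{lem:telescope} is a real-valued counterpart of an estimate of Keller
\cite[Section~2.2]{Kel}. The closest work is \cite{DHS}, where telescoping sums
and a logarithmic weight along the geodesic already occur. The resampling of
one edge is as in \cite{Kesten93}, and the sum over paths is a Peierls
argument. Averaging over translations, and following a geodesic between its
first and last visits to a box, come from \cite{BKS}; the plain average that we
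use is that of Alexander and Zygouras \cite{AZ} and Sodin \cite{Sodin}.

Section \ref{sec:ineq} proves the weighted inequality for uniform variables.
Section \ref{sec:other} transfers it to the measure $\mu$, and Section
\ref{sec:FPP} applies it to $f_v$. We close with a complement, Proposition
\ref{prop:general}, which is not needed for the main result: together with a
classical estimate of Kesten, the same proof gives the theorem of \cite{DHS}
under a second moment assumption only.

\paragraph{Notation}
We write $\|X\|_p=(\EE|X|^p)^{1/p}$ and $X_+=\max(X,0)$. The cardinality of a
set $S$ is $|S|$, and the number of edges of a path $\alpha$ is $|\alpha|$. The
configuration $x$ with its coordinate $e$ replaced by $t$ is denoted by
$(x^{-e},t)$. The letter $C$ stands for finite constants which depend only on
$\nu$ and $d$. Our weight is the function
$$w(u)=\log_2\frac1{u(1-u)}\;,\qquad 0<u<1\;.$$
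Note that $w\geq2$, and that $\exp(w(u)/2)=(u(1-u))^{-1/\log4}$ is integrable
on $(0,1)$.

\section{A weighted Efron--Stein inequality for monotone functions}
\label{sec:ineq}

We first recall a bound on the Walsh coefficients of low degree. We then apply
it to the binary digits of uniform variables, where monotonicity takes care of
the high degrees.

\subsection*{\emph{Bernoulli variables}}

Let $(\omega_i)$ be a countable family of independent variables, uniform on
$\{0,1\}$. The Walsh functions $\chi_S=\prod_{i\in S}(-1)^{\omega_i}$, for $S$
finite, are an orthonormal basis of the square integrable functions of
$\omega$. For an integrable random variable $X$, which may also depend on other
randomness, put $\widehat X(S)=\EE(X\chi_S)$.

\begin{lemm}[Bonami]\label{lem:bonami}
For every $X\in L^2$ and every real $k>0$,
$$\sum_{|S|\leq k}\widehat X(S)^2\leq3^k\|X\|_{4/3}^2\;.$$
\end{lemm}

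\begin{proof}
Every finite sum $P=\sum a_S\chi_S$ satisfies $\|P\|_4^2\leq\sum3^{|S|}a_S^2$,
by induction on the number of variables. Indeed, this is clear for constants,
and if $P=P_0+(-1)^{\omega_i}P_1$, where $P_0$ and $P_1$ do not involve
$\omega_i$, the Cauchy--Schwarz inequality gives
$$\EE(P^4)=\EE(P_0^4)+6\,\EE(P_0^2P_1^2)+\EE(P_1^4)
\leq\left(\|P_0\|_4^2+3\|P_1\|_4^2\right)^2\;.$$
Now let $P=\sum\widehat X(S)\chi_S$, the sum being over any finite family of
sets with $|S|\leq k$. Then
$\|P\|_2^2=\EE(XP)\leq\|X\|_{4/3}\|P\|_4\leq3^{k/2}\|X\|_{4/3}\|P\|_2$, whence
the result.
\end{proof}

\subsection*{\emph{Uniform variables}}

Let $U_e$ and $U'_e$, for $e\in E$, be independent and uniform on $(0,1)$. Set
$w_e=w(U_e)$ and $w'_e=w(U'_e)$. We identify a measurable function
$F:(0,1)^E\to\RR$ with the random variable $F(U)$, and we put
$$\Delta_eF=F(U^{-e},U'_e)-F(U)\;.$$

\begin{prop}\label{prop:ES}
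If $F\in L^2$ is nondecreasing in each coordinate, then for every real $k>0$,
$$\Var(F)\leq3^k\sum_{e\in E}\|\Delta_eF\|_{4/3}^2
+\frac1k\sum_{e\in E}\EE\left(w_e(\Delta_eF)^2\right)\;.$$
\end{prop}

\begin{rem}
The usual Efron--Stein bound is $\frac12\sum_e\|\Delta_eF\|_2^2$. When each
$\Delta_eF$ is carried by a rare event, its $L^{4/3}$ norm is much smaller than
its $L^2$ norm, and one can afford a large $k$.
\end{rem}

Monotonicity is used only through the next lemma.

\begin{lemm}\label{lem:telescope}
If $\phi\in L^2(0,1)$ is nondecreasing, then
$$\frac12\sum_{j\geq1}\int_0^{1-2^{-j}}\left(\phi(u+2^{-j})-\phi(u)\right)^2du
\leq\int_0^1w(u)\phi(u)^2\,du\;.$$
\end{lemm}

\begin{proof}
For $a\leq b$ one has $(b-a)^2\leq2(b|b|-a|a|)$, as is seen by considering the
signs of $a$ and $b$. Hence, for $0<t\leq1/2$,
$$\frac12\int_0^{1-t}\left(\phi(u+t)-\phi(u)\right)^2du
\leq\int_t^1\phi|\phi|-\int_0^{1-t}\phi|\phi|
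\leq\int_0^t\phi^2+\int_{1-t}^1\phi^2\;.$$
Sum over $t=2^{-j}$. A point $u$ lies in at most $\log_2\frac1u$ of the
intervals $(0,2^{-j})$, and in at most $\log_2\frac1{1-u}$ of the intervals
$(1-2^{-j},1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ES}]
Write $U_e=\sum_{j\geq1}2^{-j}\omega_{e,j}$, and expand $F$ in the Walsh basis
of the digits $\omega_{e,j}$. By Parseval's identity,
\begin{equation}\label{eq:split}
\Var(F)\leq\sum_{0<|S|\leq k}\widehat F(S)^2
+\frac1k\sum_S|S|\,\widehat F(S)^2\;.
\end{equation}
A nonempty set $S$ contains some index $(e,j)$. Since $F(U^{-e},U'_e)$ does not
depend on $\omega_{e,j}$, it is orthogonal to $\chi_S$, and so
$\widehat F(S)=-\widehat{\Delta_eF}(S)$. By Lemma \ref{lem:bonami}, the first
sum in \eqref{eq:split} is therefore at most $3^k\sum_e\|\Delta_eF\|_{4/3}^2$.

For the second sum, let $F^{e,j}$ be the value of $F$ after the digit
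$\omega_{e,j}$ is flipped. The flip changes the sign of $\chi_S$ exactly when
$(e,j)\in S$, so that
$$\sum_S|S|\,\widehat F(S)^2=\frac14\sum_{e,j}\EE\left((F^{e,j}-F)^2\right)
=\sum_e\frac12\sum_{j\geq1}\EE\left((F^{e,j}-F)^2\,\II_{\omega_{e,j}=0}\right)\;.$$
When $\omega_{e,j}=0$, we have $U_e\leq1-2^{-j}$, and the flip adds $2^{-j}$ to
$U_e$. Fix $e$, condition on $U^{-e}$ and $U'_e$, and apply Lemma
\ref{lem:telescope} to $\phi(u)=F(U^{-e},u)-F(U^{-e},U'_e)$. As
$\phi(U_e)=-\Delta_eF$, the contribution of $e$ is at most
$\EE(w_e(\Delta_eF)^2)$.
\end{proof}

\section{Passage to other measures}
\label{sec:other}

Let $H$ be the distribution function of $\nu$, and
$q(u)=\inf\{t\geq0:H(t)\geq u\}$ its quantile function, which is nondecreasing.
From now on we realize $\mu$ by taking $x_e=q(U_e)$. We set $x'_e=q(U'_e)$ and
$$\sigma^2=\EE(x_e^2)\;,\qquad\kappa=\EE(w_ex_e^2)\;.$$
Since $w_e$ has moments of all orders, H\"older's inequality shows that
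$\kappa$ is finite as soon as $\nu$ has a finite moment of some order $p>2$.

\begin{coro}\label{coro:main}
Suppose that $\kappa<\infty$. Let $f\in L^2(\mu)$ be nondecreasing in each
coordinate, and let $\theta_e=\theta_e(x)\in[0,1]$ be random variables such
that, almost surely,
\begin{equation}\label{eq:theta}
\forall e\in E,\;\forall t\geq0,\qquad f(x^{-e},t)-f(x)\leq t\,\theta_e\;.
\end{equation}
Then, for every real $k>0$,
$$\Var_\mu(f)\leq3^{k+1}\sigma^2\sum_{e\in E}(\EE\theta_e)^{3/2}
+\frac\kappa k\sum_{e\in E}\EE(w_e\theta_e)\;.$$
\end{coro}

\begin{proof}
We apply Proposition \ref{prop:ES} to $F(U)=f(x)$. By \eqref{eq:theta},
$(\Delta_eF)_+\leq x'_e\theta_e$, and $(x'_e,w'_e)$ is independent of
$(\theta_e,w_e)$. Exchanging $U_e$ and $U'_e$ changes the sign of $\Delta_eF$.
Therefore
$$\|\Delta_eF\|_{4/3}^2=\left(2\,\EE\big((\Delta_eF)_+^{4/3}\big)\right)^{3/2}
\leq3\sigma^2(\EE\theta_e)^{3/2}\;,$$
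and, because $w_e+w'_e\leq w_ew'_e$,
\begin{equation}\label{eq:energy}
\EE\left(w_e(\Delta_eF)^2\right)=\EE\left((w_e+w'_e)(\Delta_eF)_+^2\right)
\leq\kappa\,\EE(w_e\theta_e)\;.
\end{equation}
It remains to sum over $e$.
\end{proof}

\section{Application to the passage time}
\label{sec:FPP}

Here is the class of distributions considered in \cite{BR06}. The standard
Gaussian density and distribution function are denoted by $g$ and $G$.

\begin{defi}
The measure $\nu$ is \emph{nearly gamma} if it has a density $h$ such that
$I=\{h>0\}$ is an interval, $h$ is continuous on $I$, and the function
$\psi=(g\circ G^{-1}\circ H)/h$ satisfies, for some $A,\varepsilon>0$:
\begin{itemize}
\item[(a)] $\psi(t)\leq A\sqrt t$ for all $t\in I$;
\item[(b)] $\nu(\psi\leq a)=O(a^\varepsilon)$ as $a\to0$.
\end{itemize}
\end{defi}

\begin{rem}\label{rem:gamma}
A nearly gamma measure has no atom, and all its moments are finite. Indeed, it
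is the image of the standard Gaussian measure under $r=q\circ G$, a positive
$C^1$ function with $0<r'=\psi\circ r\leq A\sqrt r$. So $\sqrt r$ is Lipschitz,
and $r$ grows at most quadratically. We make no other use of the definition.
\end{rem}

\begin{theo}\label{theo:main}
Let $d\geq2$. Suppose that $\nu(\{0\})=0$ and that $\nu$ has a finite moment of
some order $p>2$. Then, for all $v\in\ZZ^d$ with $|v|\geq2$,
$$\Var_\mu(f_v)\leq C\,\frac{|v|}{\log|v|}\;.$$
In particular, by Remark \ref{rem:gamma}, this holds for every nearly gamma
measure.
\end{theo}

The proof needs one estimate on paths. We write
$w(\alpha)=\sum_{e\in\alpha}w_e$.

\begin{lemm}\label{lem:paths}
Suppose that $\nu(\{0\})=0$. There are a constant $\lambda>0$ and random
variables $R_y\geq0$, $y\in\ZZ^d$, with $\|R_y\|_2\leq C$, such that every
self-avoiding path $\alpha$ starting at $y$ satisfies
\begin{equation}\label{eq:paths}
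|\alpha|\leq w(\alpha)\leq\lambda\,x(\alpha)+R_y\;.
\end{equation}
\end{lemm}

\begin{proof}
By dominated convergence, $\EE\exp((w_e-\lambda x_e)/2)\leq1/(4d)$ for
$\lambda$ large enough. Put
$$Z_y=\sum_\alpha\exp\frac{w(\alpha)-\lambda\,x(\alpha)}2\;,$$
the sum being over the self-avoiding paths starting at $y$, including the
trivial one. Then $Z_y\geq1$, and
$\EE Z_y\leq\sum_{\ell\geq0}(2d)^\ell(4d)^{-\ell}=2$ by independence. Each term
is at most $Z_y$, so we may take $R_y=2\log Z_y\leq2\sqrt{Z_y}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By \eqref{eq:paths}, almost surely, only finitely many self-avoiding paths from
a given vertex take less than a given time. Hence any two vertices are joined
by a geodesic, that is, a self-avoiding path of minimal time. Enumerate the
self-avoiding paths from $0$ to $v$ as $\alpha_1,\alpha_2,\ldots$, and let
$\gamma_z$ be the first geodesic among $z+\alpha_1,z+\alpha_2,\ldots$ Thus
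$\gamma_z$ has the law of $z+\gamma_0$.

Let $m=\lceil|v|^{1/4}\rceil$, let $B$ be the planar square
$\{0,\ldots,m-1\}^2\times\{0\}^{d-2}$, and define
$$\tilde f(x)=\frac1{m^2}\sum_{z\in B}d_x(z,z+v)\;,\qquad
\theta_e=\frac1{m^2}\sum_{z\in B}\II_{e\in\gamma_z}\;.$$
Comparison with a deterministic path gives $\|d_x(y,z)\|_2\leq\sigma|y-z|$. So
$\tilde f\in L^2(\mu)$, and since
$|d_x(z,z+v)-f_v(x)|\leq d_x(0,z)+d_x(v,v+z)$,
\begin{equation}\label{eq:close}
\|f_v-\tilde f\|_2\leq4\sigma m\;.
\end{equation}
The function $\tilde f$ is nondecreasing in each coordinate. It satisfies
\eqref{eq:theta}, because replacing $x_e$ by $t$ adds at most
$t\,\II_{e\in\gamma_z}$ to the time of $\gamma_z$. To use Corollary
\ref{coro:main}, we need two bounds on the variables $\theta_e$.

The first is a direct consequence of \eqref{eq:paths}:
\begin{equation}\label{eq:total}
\sum_{e\in E}\EE\theta_e\leq\sum_{e\in E}\EE(w_e\theta_e)
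=\frac1{m^2}\sum_{z\in B}\EE\,w(\gamma_z)\leq\lambda\sigma|v|+C\;.
\end{equation}

For the second, fix an edge $e$ and one of its end points $y$. Let $N$ be the
number of vertices of $\gamma_0$ in the square $Q=y-B$. By translation
invariance,
$$\EE\theta_e\leq\frac1{m^2}\sum_{z\in B}\PP(\gamma_0\text{ visits }y-z)
=\frac{\EE N}{m^2}\;.$$
If $N\geq1$, the part of $\gamma_0$ between its first vertex $y_1$ in $Q$ and
its last vertex $y_2$ in $Q$ is a geodesic with at least $N-1$ edges. One can
also go from $y_1$ to $y_2$ along one row and one column of $Q$. Hence
\eqref{eq:paths} gives
$$N\leq1+2\lambda\max_Lx(L)+\max_{z\in Q}R_z\;,$$
where $L$ ranges over the $2m$ rows and columns of $Q$. Now
$\|x(L)\|_2\leq\sigma m$, and any random variables $X_i$ satisfy
$\EE\max_iX_i\leq(\sum_i\|X_i\|_2^2)^{1/2}$. Consequently
$\EE N\leq1+2\lambda\sigma m\sqrt{2m}+Cm$, and
\begin{equation}\label{eq:small}
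\EE\theta_e\leq Cm^{-1/2}\;.
\end{equation}

By \eqref{eq:total}, \eqref{eq:small} and Corollary \ref{coro:main},
$$\Var_\mu(\tilde f)\leq C|v|\left(3^km^{-1/4}+\frac1k\right)\;.$$
With $k=\frac18\log_3m$, this is at most $C|v|/\log|v|$. Finally,
\eqref{eq:close} gives $\Var_\mu(f_v)\leq2\Var_\mu(\tilde f)+32\sigma^2m^2$, and
$m^2\leq4|v|^{1/2}$.
\end{proof}

\subsection*{\emph{A complement: weaker assumptions}}

The statement below is the theorem of \cite{DHS} without the logarithm in its
moment condition. That this condition might be weakened is suggested in
\cite{DHS}. Here we do quote a percolation estimate, due to Kesten
\cite[Proposition~5.8]{Kesten86}: if $\nu(\{0\})<p_c(d)$, there are $a,c>0$
such that, for all $\ell\geq1$,
\begin{equation}\label{eq:kesten}
\PP\big(\text{some self-avoiding path $\alpha$ from $0$ has }
|\alpha|\geq\ell\text{ and }x(\alpha)<a\ell\big)\leq C\exp(-c\ell)\;.
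\end{equation}

\begin{prop}\label{prop:general}
The bound of Theorem \ref{theo:main} holds whenever $\nu(\{0\})<p_c(d)$ and
$\sigma<\infty$.
\end{prop}

\begin{proof}
The stronger assumptions served only in \eqref{eq:paths} and \eqref{eq:energy}.
For each edge $e$, fix a unit square of the lattice with side $e$, and let
$W_e$ be the sum of $w_{e'}$ over its four sides $e'$. It suffices to prove
Lemma \ref{lem:paths} for $W(\alpha)=\sum_{e\in\alpha}W_e$, and
\eqref{eq:energy} for $F=\tilde f$ with right-hand side $C\,\EE(W_e\theta_e)$.
The proof of Theorem \ref{theo:main} then applies with $W$ in place of $w$.

An edge lies in the squares of at most $8d$ edges. So, for $\alpha$
self-avoiding, $W(\alpha)/(16d)$ is bounded by a sum of at most $4|\alpha|$
independent variables $w_{e'}/2$. It follows that, for $K$ large enough,
$Z_y=\sum_\alpha\exp\big((W(\alpha)-K|\alpha|)/(16d)\big)$ has mean at most
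$2$, the sum being as in Lemma \ref{lem:paths}. Let $M_y$ be the supremum of
$|\alpha|$ over the self-avoiding paths from $y$ with $x(\alpha)<a|\alpha|$, or
$0$ if there is none. By \eqref{eq:kesten}, $\|M_y\|_2\leq C$. The first claim
follows, since
$$W(\alpha)\leq K|\alpha|+16d\log Z_y
\leq\frac Ka\,x(\alpha)+KM_y+16d\log Z_y\;.$$

Next, let $Y_e$ be the total time of the three other sides of the square of
$e$. A path may use them instead of $e$, so
$(\Delta_eF)_+\leq\theta_e\min(x'_e,Y_e)$. From
$(1-u)q(u)^2\leq\int_u^1q^2\leq\sigma^2$ we get $Y_e^2\leq9\sigma^22^{W_e}$.
Separating the cases $w'_e\leq2W_e$ and $w'_e>2W_e$, we obtain
$$(w_e+w'_e)(\Delta_eF)_+^2
\leq\theta_e\left(3W_e(x'_e)^2+18\sigma^2w'_e2^{w'_e/2}\right)\;.$$
The function $w2^{w/2}$ is integrable on $(0,1)$, and $U'_e$ is independent of
$(\theta_e,W_e)$. The right-hand side thus has mean at most
$C\,\EE(W_e\theta_e)$, which is the second claim.
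\end{proof}

\end{document}
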